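\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}

\def\bbc{\mathbb{C}}
\def\bbr{\mathbb{R}}
\def\tr{\mathrm{tr\,}}
\def\ad{\mathrm{ad}}
\def\diag{\mathrm{diag\,}}
\def\rank{\mathrm{rank\,}}
\def\rmi{\mathrm{i}}

\begin{document}
\title{Matrix Equations of the Heisenberg Ferromagnet Type.\\ Local Integrable Deformations of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the generalized Heisenberg ferromagnet equation associated with symmetric spaces of the type
$\mathbf{A.III}$. Its rational bundle deformation is known to be local in rank one and to acquire integral terms in
higher rank. We remove these terms in every rank by a gauge condition built from an Iwasawa decomposition.
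The resulting polynomial equations have infinitely many commuting flows and local conservation laws, and they admit
local and nonlocal Hermitian reductions. We construct a second family of local deformations, depending on $2mn$
parameters. Finally, we determine exactly which anisotropy matrices allow a local form with a gauge field in the
$m\times m$ block alone.
\end{abstract}

\section{Introduction}

Our starting point is the generalized Heisenberg ferromagnet equation (GHF)
\begin{equation}
\rmi S_t+[S^2,S_x]_x=0,\qquad S=\begin{pmatrix}0&\mathbf u^T\\ \mathbf v&0\end{pmatrix},\qquad S^3=S,
\label{ghf}\end{equation}
for complex $n\times m$ matrices $\mathbf u$ and $\mathbf v$. Its \emph{rank} is the integer $r=\frac12\tr S^2$, and we
assume $0<2r<m+n$. The scattering operator of (\ref{ghf}) is $\rmi\partial_x-\lambda S$.

Gerdjikov, Mikhailov and Valchev \cite{gmv} studied the Hermitian case and an anisotropic deformation of the vector
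equation, see also \cite{golsok,ggmv}. Valchev \cite{val} considered (\ref{ghf}) in general, with local reductions
\cite{valyan} and nonlocal ones in the sense of \cite{ablomus}, and deformed the scattering operator to
\begin{equation}
\rmi\partial_x-\lambda S_+-\lambda^{-1}S_-,\qquad S_\pm^3=S_\pm .
\label{old}\end{equation}
He obtained local equations in the vector case $m=r_\pm=1$, under an extra differential relation between $S_+$ and
$S_-$. That relation holds if $S_-=KS_+K$ for a constant diagonal involution $K$. In higher rank his construction
produces integral terms. The later papers \cite{val23,val26} generalize the linear bundle and the cubic constraint.

We show that the restriction to rank one can be removed. Our results are as follows.
\begin{enumerate}
\item Adding to (\ref{old}) an explicit $\lambda$-independent term, linear in $S_\pm$, makes the deformation local and
polynomial for all $m$, $n$, $r_\pm$. This holds for independent $S_\pm$, with no extra relation, and for $S_-=KS_+K$
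with any $K$. The new equations are gauge equivalent to the integro-differential ones, and both Hermitian reductions
survive.
\item For every constant block off-diagonal matrix $Z$, the operator $\rmi\partial_x-S(\lambda+Z)$ gives a further local
deformation in every rank. It admits pseudo-Hermitian reductions of every signature.
\item Let $2\le r=m<n$, and replace $K$ by an arbitrary $n\times n$ anisotropy matrix $J$. A gauge field in the
$m\times m$ block can make the equations local if and only if $\rank(J-\mu_0)\le m$ for some $\mu_0\in\bbc$. For
Hermitian $J$, the local reduction can be kept if and only if the smallest eigenvalue has multiplicity at least $n-m$.
For the nonlocal reduction the same holds with the largest eigenvalue.
\end{enumerate}

Several of our tools are known. Golubchik and Sokolov obtained hierarchies from decompositions of graded and loop
algebras into two subalgebras \cite{gs97,gs99,gs04}. The algebra behind the operator $\rmi\partial_x-S(\lambda+Z)$ is one
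of the quasigraded algebras which Skrypnyk used for matrix Landau--Lifshitz equations and, in twisted form, for modified
Toda equations \cite{skr04,skr06}. The necessity proof in item 3 begins with a prolongation computation in the spirit of
\cite{we}. Related presentations by generators and relations appear in \cite{ilmt}.

Section \ref{rat} constructs the local form of the rational bundle, and Section \ref{reds} treats its reductions.
Section \ref{hier} introduces the second family and establishes the hierarchies for both. Section \ref{crit} proves the
criterion of item 3, and the last section summarizes the results and their scope.

\section{Rational Bundles Related to $\mathbf{A.III}$ Symmetric Spaces}\label{rat}

We write $M_{m,n}$ for the space of complex $m\times n$ matrices and put $\mathfrak g=\mathfrak{gl}(m+n)$,
$H=\diag(-I_m,I_n)$. A matrix is \emph{even} if it commutes with $H$ and \emph{odd} if it anticommutes with $H$. Let
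$\mathcal O_r$ be the set of odd matrices with $S^3=S$ and $\tr S^2=2r$. It is an orbit of
$\mathrm{GL}(m)\times\mathrm{GL}(n)$, and its tangent space at $S$ consists of the odd matrices in the image of $\ad_S$.
Since $S$ is diagonalizable with eigenvalues $0,\pm1$, we have
\begin{equation}
\ad_S^2\,\ad_{S^2}=\ad_{S^2}.
\label{ads}\end{equation}

Consider the operators $L=\rmi\partial_x-U$ and $A=\rmi\partial_t-V$ with
\begin{equation}
\begin{split}
U&=\lambda S_++S_0+\lambda^{-1}S_-,\\
V&=\lambda^2S_+^2+\lambda Q_++V_0+\lambda^{-1}Q_-+\lambda^{-2}S_-^2,\\
Q_\pm&=[S_\pm^2,\nabla S_\pm],\qquad \nabla X=\rmi X_x-[S_0,X].
\end{split}\label{lax}\end{equation}
Here $S_\pm\in\mathcal O_{r_\pm}$, while $S_0$ and $V_0$ are even. In the \emph{generic case} $S_+$ and $S_-$ are
independent. In the \emph{$K$-reduced case} we fix a diagonal matrix $K$ with $K^2=I$, put $S_-=KS_+K$, and require
$S_0$ and $V_0$ to commute with $K$. For $S_0=0$ we recover the pair of \cite{val}, up to scalar terms.

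The condition $[L,A]=0$ means that $F=\rmi U_t-\rmi V_x+[U,V]$ vanishes. The coefficients of $\lambda^{\pm3}$ in $F$ are
zero. For $S=S_\pm$ we can write $\nabla S=[Y,S]$, so (\ref{ads}) gives $[S,Q_\pm]=[Y,S^2]=\nabla S^2$. Hence the
coefficients of $\lambda^{\pm2}$ vanish too. There remain the relations
\begin{align}
&\rmi S_{\pm,t}-\nabla Q_\pm+[S_\pm,V_0]+[S_\mp,S_\pm^2]=0,\label{r1}\\
&\rmi S_{0,t}-\nabla V_0+[S_+,Q_-]+[S_-,Q_+]=0.\label{r0}
\end{align}
If $S_0=0$, then (\ref{r0}) has to be integrated in $x$ to find $V_0$. This is the origin of the integral terms.

The system (\ref{r1}), (\ref{r0}) is invariant under gauge transformations $L\to gLg^{-1}$, $A\to gAg^{-1}$, where
$g(x,t)$ is even and, in the $K$-reduced case, commutes with $K$. So $S_0=0$ is only a choice of gauge. We shall make a
choice for which (\ref{r0}) follows from (\ref{r1}).

Let $k\le l$ and split $\bbc^{k+l}=\bbc^k\oplus\bbc^k\oplus\bbc^{l-k}$, where $H$ has one sign on the first summand and
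the opposite sign on the other two. For a square matrix $Y$, let $\langle Y\rangle_+$ (resp. $\langle Y\rangle_-$) be its
strictly upper (resp. lower) triangular part plus half of its diagonal. Define a linear map from odd to even matrices by
\begin{equation}
\mathcal R\begin{pmatrix}0&p_1&p_2\\ q_1&0&0\\ q_2&0&0\end{pmatrix}=
\begin{pmatrix}\langle q_1\rangle_+-\langle p_1\rangle_-&0&0\\
0&\langle p_1\rangle_+-\langle q_1\rangle_-&p_2\\ 0&-q_2&0\end{pmatrix}.
\label{R}\end{equation}

\begin{lem}\label{iwa}
The space $\mathfrak b=\{X+\mathcal RX:\ X\text{ odd}\}$ is a Lie subalgebra of $\mathfrak{gl}(k+l)$, complementary to the
even matrices.
\end{lem}
\begin{proof}
Put $W=\{(\xi,\xi,0)\}$ and $W'=\{(\xi,\xi,\zeta)\}$. Use the coordinate $\xi$ on $W$ and the coordinate $\xi_1-\xi_2$ on
$\bbc^{k+l}/W'$. Consider the matrices $Y$ which preserve $W$ and $W'$, act as zero on $W'/W$, and act on $W$ and
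$\bbc^{k+l}/W'$ by an upper and a lower triangular matrix with opposite diagonals. They form a Lie algebra. In blocks,
the conditions read
\[Y_{11}+p_1=q_1+Y_{22},\qquad Y_{23}=p_2,\qquad Y_{32}=-q_2,\qquad Y_{33}=0,\]
and the two triangular matrices are $Y_{11}+p_1$ and $Y_{11}-q_1$. For a given odd part, the unique solution is (\ref{R}).
\end{proof}

This is the complexification of the solvable part of the Iwasawa decomposition of $\mathfrak u(k,l)$ \cite{iwasawa}.

Fix $\nu\in\{1,\rmi\}$. Let $\mathcal A$ be the Lie algebra of Laurent polynomials $X(\lambda)$ with
$HX(-\lambda)H=X(\lambda)$. In the $K$-reduced case we also require $KX(1/\lambda)K=X(\lambda)$. The value $X(\nu)$ lies in
an algebra $\mathfrak s$, which is
\begin{itemize}
\item $\mathfrak g$ in the generic case;
\item the centralizer of $K$ in the $K$-reduced case with $\nu=1$;
\item the centralizer of $HK$ in the $K$-reduced case with $\nu=\rmi$.
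\end{itemize}
In each case $\mathfrak s$ is a sum of at most two general linear algebras graded by $H$, and its even part
$\mathfrak s^0$ is the set of constants in $\mathcal A$. After ordering the basis, we apply Lemma \ref{iwa} to each summand
and keep the notation $\mathcal R$, $\mathfrak b$ for the direct sums. Then
\begin{equation}
\mathcal B=\{X\in\mathcal A:\ X(\nu)\in\mathfrak b\}
\label{B}\end{equation}
is a Lie algebra and $\mathcal A=\mathcal B\oplus\mathfrak s^0$. Our gauge condition is $U,V\in\mathcal B$, that is,
\begin{equation}
S_0=\mathcal R(\nu S_++\nu^{-1}S_-),\qquad
V_0=\mathcal R(\nu Q_++\nu^{-1}Q_-)-\nu^2(S_+^2+S_-^2).
\label{gauge}\end{equation}

\begin{thm}\label{main}
Let $m$, $n$, $r_\pm$ and $K$ be arbitrary. With $S_0$ and $V_0$ given by (\ref{gauge}), equation (\ref{r1}) is a local
polynomial evolution system which preserves the constraints $S_\pm\in\mathcal O_{r_\pm}$ and is equivalent to $[L,A]=0$.
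Near any point $(x_0,t_0)$, gauge transformations map its solutions to solutions of (\ref{r1}), (\ref{r0}) with $S_0=0$,
and conversely.
\end{thm}
\begin{proof}
Locality is clear from (\ref{gauge}). For $S=S_\pm$ we have
\[\nabla Q_\pm=[S,(\nabla S)^2]+[S^2,\nabla^2S].\]
By (\ref{ads}), the image of $\ad_{S^2}$ lies in that of $\ad_S$. So the value of $S_{\pm,t}$ given by (\ref{r1}) is an odd
matrix in the image of $\ad_{S_\pm}$, and is tangent to $\mathcal O_{r_\pm}$.

Since $U,V\in\mathcal B$, also $F\in\mathcal B$. If (\ref{r1}) holds, then $F$ does not depend on $\lambda$. Hence
$F\in\mathcal B\cap\mathfrak s^0=0$.

To pass to the gauge $S_0=0$, solve $\rmi g_x+gS_0=0$. Conversely, take a solution with $S_0=0$, and let $\Psi$ solve
$L(\nu)\Psi=A(\nu)\Psi=0$ with $\Psi(x_0,t_0)=I$. As $\mathfrak s=\mathfrak s^0\oplus\mathfrak b$, near $(x_0,t_0)$ we can
factorize $\Psi=g^{-1}b$, with $g$ and $b$ in the groups of $\mathfrak s^0$ and $\mathfrak b$. After the gauge
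transformation $g$, the matrices $U(\nu)=\rmi b_xb^{-1}$ and $V(\nu)=\rmi b_tb^{-1}$ lie in $\mathfrak b$. This is
(\ref{gauge}).
\end{proof}

\begin{rem}
The terms of (\ref{r1}) with two $x$-derivatives are $[S_\pm^2,S_{\pm,x}]_x$. Under the scaling
$(x,t)\to(\varepsilon x,\varepsilon^2t)$ the other terms acquire factors $\varepsilon$ or $\varepsilon^2$. Thus (\ref{r1})
deforms one copy of the GHF in the $K$-reduced case, and two copies in the generic case. For $m=1$ it is gauge equivalent
to the vector systems of \cite{gmv,val}.
\end{rem}

\section{Reductions of the Deformed GHF}\label{reds}

Let $\mathcal E$ be diagonal with $\mathcal E^2=I$, put $X^\star=\mathcal EX^\dagger\mathcal E$, and let $\kappa=\pm1$. We
consider the reduction
\begin{equation}
S_\pm(x,t)=S_\pm^\star(\kappa x,t),
\label{red}\end{equation}
which is local for $\kappa=1$ and nonlocal for $\kappa=-1$. In terms of the reduction group \cite{mikh}, it corresponds to
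$\Psi(x,t,\lambda)\to[\Psi^\star(\kappa x,t,\kappa\lambda^*)]^{-1}$.

Suppose that in each summand of $\mathfrak s$ the basis can be ordered so that
$\mathcal E=\diag(\mathcal E',\epsilon\mathcal E',\mathcal E'')$ in the splitting used in (\ref{R}), with one sign
$\epsilon$ for all summands. For $\mathcal E=I$ this always holds, with $\epsilon=1$. Formula (\ref{R}) gives
$(\mathcal RX)^\star=-\epsilon\mathcal R(X^\star)$. Therefore
\[(\nu\mathcal RX)^\star=\kappa\,\nu\mathcal R(X^\star)\qquad\text{if}\qquad \kappa=-\epsilon\nu^2 .\]
For this $\kappa$, the substitution $S_\pm(x)\to S_\pm^\star(\kappa x)$ has the effect
\[S_0\to\kappa S_0^\star,\qquad Q_\pm\to\kappa Q_\pm^\star,\qquad V_0\to V_0^\star,\qquad
\nabla Q_\pm\to-(\nabla Q_\pm)^\star,\]
with the right-hand sides taken at $\kappa x$. The left-hand side of (\ref{r1}) goes to minus its $\star$-conjugate. Hence
(\ref{r1}), (\ref{gauge}) admits the reduction (\ref{red}).

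In the examples we take $\mathcal E=I$, $K=\diag(I_m,K_n)$ and $S=S_+$.

\begin{ex}\textbf{Local Reduction}

Let $\nu=\rmi$. Then $\kappa=1$, and we may set $\mathbf v=\mathbf u^*$ for any $m$, $n$, $r$ and $K_n$. We have
$S_0=2\rmi\mathcal R(S')$, where $S'$ is obtained from $S$ by keeping only those rows of $\mathbf u$ and $\mathbf v$ on
which $K_n=-1$. For instance, let $m=r=2$, $n=3$, $K_n=\diag(-1,1,1)$, and let $(v_1,v_2)$ be the first row of
$\mathbf v$. Then
\[S_0=2\,\diag\left(\begin{pmatrix}-\mathrm{Im}\,v_1&\rmi v_2\\ -\rmi v_2^*&0\end{pmatrix},\ \mathrm{Im}\,v_1,\ 0,\ 0\right).\]

For this reduction the equivalence in Theorem \ref{main} is global. Indeed, if $S_\pm$, $S_0$ and $V_0$ are Hermitian,
then $-\rmi U(\rmi)$ and $-\rmi V(\rmi)$ lie in $\mathfrak s\cap\mathfrak u(m,n)$. The factorization $\Psi=g^{-1}b$ is then
the Iwasawa decomposition of a product of pseudounitary groups. It exists everywhere and is smooth, and $g$ is unitary.
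$\Box$
\end{ex}

\begin{ex}\textbf{Nonlocal Reduction}

Let $\nu=1$. Then $\kappa=-1$, and we may set $\mathbf v(x,t)=\mathbf u^*(-x,t)$, again for any $m$, $n$, $r$ and $K_n$.
Now $S_0=2\mathcal R(S'')$, where $S''$ keeps the rows on which $K_n=1$. The reduced equation involves $\mathbf u$ at the
two points $x$ and $-x$, and contains no integrals. $\Box$
\end{ex}

\section{Anisotropic Deformations and Their Hierarchies}\label{hier}

Fix $B\in M_{n,m}$ and $C\in M_{m,n}$, and put $Z=\left(\begin{smallmatrix}0&C\\ B&0\end{smallmatrix}\right)$. For
$S\in\mathcal O_r$ consider
\begin{equation}
U=S(\lambda+Z),\qquad V=(\lambda S^2+Q)(\lambda+Z),\qquad Q=\rmi[S^2,S_x]-S^2ZS^2 .
\label{laxZ}\end{equation}
The curvature $F$ is a polynomial in $\lambda$ multiplied on the right by $\lambda+Z$. In that polynomial the coefficient
of $\lambda^2$ is $[S,S^2]=0$. The coefficient of $\lambda$ is $-\rmi(S^2)_x+[S,Q]+SZS^2-S^2ZS$, which is zero as well.
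The constant term gives
\begin{equation}
\rmi S_t+[S^2,S_x]_x+\rmi(S^2ZS^2)_x+SZQ-QZS=0.
\label{ghfZ}\end{equation}
If $Z^\star=\kappa Z$, the substitution $S(x)\to S^\star(\kappa x)$ sends $Q$ to $\kappa Q^\star$ and preserves
(\ref{ghfZ}). So (\ref{ghfZ}) admits the reduction (\ref{red}) for every signature $\mathcal E$ and either $\kappa$.

Below, $E_{\pm1}=\frac12(S^2\pm S)$ and $E_0=I-S^2$ denote the spectral projectors of $S$.

\begin{rem}
For $Z\ne0$, no change of variables $S\to\Phi(S)$ turns (\ref{ghfZ}) into the GHF. Such a change preserves the number of
$x$-derivatives in each term. So it suffices to see that the part $M(S)S_x$ of $S_t$ with one derivative is nonzero. For a
tangent vector $s=S^2sE_0$, equation (\ref{ghfZ}) gives
\[E_1(M(S)s)E_0=-2E_1ZE_1s .\]
Here $E_1s$ can be any element of $E_1\mathfrak gE_0$. Thus $M=0$ forces $\tr SZ=2\,\tr E_1Z=0$ on $\mathcal O_r$. Since
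$\mathcal O_r$ spans the odd matrices, $Z=0$.
\end{rem}

\begin{thm}\label{flows}
The system of Theorem \ref{main} and equation (\ref{ghfZ}) are each the member $k=2$ of a hierarchy of pairwise commuting
local polynomial flows $\partial_k$ of order $k=1,2,\ldots$, which preserve the constraints. Each hierarchy has infinitely
many local conserved densities, linearly independent modulo total derivatives.
\end{thm}
\begin{proof}
For (\ref{ghfZ}), let $\mathcal B$ consist of the products $W(\lambda)(\lambda+Z)$, where $W$ is a polynomial with
$HW(-\lambda)H=-W(\lambda)$. This is a Lie algebra containing $U$ and $V$. For the system of Theorem \ref{main}, let
$\mathcal B$ be (\ref{B}). In both cases an element of $\mathcal B$ is uniquely determined by its principal part at
$\lambda=\infty$, and every $H$-symmetric principal part occurs. The one exception is the generic case of Section
\ref{rat}, where the principal parts at $\infty$ and $0$ are prescribed independently. There, the argument below is applied
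at both points. We write $U=\lambda S+S_0+O(\lambda^{-1})$.

\emph{Resolvents.} Locally in $x$, the operator $L$ can be formally block diagonalized with respect to the eigenspaces of
$S$ \cite{ds}. This gives mutually orthogonal idempotents $R_\sigma=E_\sigma+O(\lambda^{-1})$, $\sigma=0,\pm1$, with
$[L,R_\sigma]=0$. The equation $[L,R_\sigma]=0$ expresses the off-diagonal blocks of each coefficient through the preceding
coefficients, and $R_\sigma^2=R_\sigma$ does the same for the diagonal blocks. So $R_\sigma$ is unique, and its coefficients
are differential polynomials. By uniqueness, $HR_\sigma(-\lambda)H=R_{-\sigma}(\lambda)$.

\emph{Flows.} Put $\Phi_k=\lambda^k(R_1+(-1)^kR_{-1})$, and let $V_k\in\mathcal B$ have the same principal part as
$\Phi_k$. Then $W_k=\Phi_k-V_k$ is regular at $\infty$. The element $[L,V_k]=-[L,W_k]$ of $\mathcal B$ has principal part
$\lambda[S,W_k(\infty)]$. Hence the equation $\rmi\partial_kU=[L,V_k]$ is equivalent to
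\[\rmi\partial_kS=[S,W_k(\infty)].\]
This flow is local and tangent to the orbit.

For $k=2$, write $R_1+R_{-1}=S^2+\lambda^{-1}Q'+\cdots$. Idempotency puts $Q'$ in the image of $\ad_{S^2}$, and
$[S,Q']=\nabla S^2$. So $Q'=[S^2,\nabla S]$. This is the coefficient of $\lambda$ in $V$, both in (\ref{lax}) and in
(\ref{laxZ}). Hence $V_2=V$.

\emph{Commutativity.} The series $\delta=\rmi\partial_kR_\sigma-[V_k,R_\sigma]$ commutes with $L$ and satisfies
$\delta=R_\sigma\delta+\delta R_\sigma$. Its leading coefficient $\delta_0$ therefore commutes with $S$ and obeys
$\delta_0=2E_\sigma\delta_0$, so it is zero. Thus $\delta=0$, and consequently
\[\rmi\partial_lV_k-\rmi\partial_kV_l+[V_k,V_l]=\rmi\partial_kW_l-\rmi\partial_lW_k+[W_k,W_l].\]
The left side lies in $\mathcal B$ and the right side is regular at $\infty$, so both vanish. The Jacobi identity for $L$,
$\rmi\partial_k-V_k$ and $\rmi\partial_l-V_l$ now gives $[\partial_k,\partial_l]U=0$.

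\emph{Orders.} By the recursion, each monomial in the coefficient of $\lambda^{-j}$ in $R_\sigma$ contains at most $j$
derivatives. The part with exactly $j$ is the same as for $U=\lambda S$. For that operator, linearize at a constant $S$ and
put $s=E_1\,\delta S\,E_0$. One gets $E_1\,\delta R_1E_0=\sum_{j\ge0}(\rmi\partial_x/\lambda)^js$, and hence
$\rmi\partial_ks=(\rmi\partial_x)^ks$. So $\partial_k$ has order $k$.

\emph{Conservation laws.} Differentiate the zero curvature condition in $\lambda$, multiply by $R_1$ and take the trace.
Using $[L,R_1]=0$ and $\delta=0$, we get
\[\partial_k\,\tr(R_1\partial_\lambda U)=\partial_x\,\tr(R_1\partial_\lambda V_k).\]
So the coefficients $h_j$ of $\tr(R_1\partial_\lambda U)=\sum_jh_j\lambda^{-j}$ are conserved densities.

Evaluate them on the periodic field $S=e^{-\rmi\tau xY}S^\circ e^{\rmi\tau xY}$, where $Y=\diag(I_m,0)$ and
$S^\circ\in\mathcal O_r$ is constant. In the generic case take $S_-$ constant. For $U=\lambda S$, the series $R_1$ is
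conjugate to the spectral projector of $\lambda S^\circ-\tau Y$ for the eigenvalue $-\tau/2+\sqrt{\lambda^2+\tau^2/4}$. Hence
\[\tr R_1S=r\left(1+\frac{\tau^2}{4\lambda^2}\right)^{-1/2}.\]
It follows that, for the deformed operator, the mean value of $h_{2j}$ is a polynomial in $\tau$ of degree exactly $2j$.
Total derivatives have mean zero, so the $h_{2j}$ are independent.
\end{proof}

\section{A Criterion of Locality}\label{crit}

From now on $r=m<n$. We write $p=\mathbf u^T$ and $q=\mathbf v$, so that the fields take values in
$\mathcal M=\{(p,q):pq=I_m\}$. Put
\[P=qp,\qquad y=\rmi p_x(I_n-P),\qquad z=-\rmi(I_n-P)q_x,\qquad \omega=\rmi pq_x .\]
Then $\rmi p_x=y-\omega p$ and $\rmi q_x=-z+q\omega$. The matrices $y$, $z$, $\omega$ are coordinates on the tangent space,
subject only to $yq=0$ and $pz=0$.

For $J\in M_{n,n}$ and $m\times m$ matrices $a$, $c$, consider the pair with spectral parameter $\mu$
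\begin{equation}
U=\begin{pmatrix}a&p(\mu-J)\\ q&0\end{pmatrix},\qquad
V=\begin{pmatrix}\mu+c+pJq&y(\mu-J)\\ z&P(\mu-J)\end{pmatrix}.
\label{laxJ}\end{equation}
It contains the $K$-reduced pair (\ref{lax}) with $K=\diag(I_m,K_n)$ and $S_0=\diag(a,0)$. To see this, conjugate by
$\diag(I_m,\lambda+\lambda^{-1}K_n)$ and put $\mu=\lambda^2+\lambda^{-2}$, $J=-2K_n$. With $\beta=c+2pJq$, the zero curvature
condition for (\ref{laxJ}) reads
\begin{align}
&\rmi p_t=\rmi y_x-ay+\beta p,\qquad \rmi q_t=\rmi z_x+za-q\beta,\label{pq}\\
&\rmi a_t=\rmi c_x-[a,c]+[pJq,\omega+a].\label{a}
\end{align}
For $m=1$ one can take $a=c=0$, which for $J=-2K_n$ is the vector system of \cite{val}. For $m\ge2$ the commutator
$[pJq,\omega]$ is the obstruction.

We call $J$ \emph{localizable} if (\ref{a}) becomes a consequence of (\ref{pq}) for some choice of $a$ and $c$ of the
following kind. The gauge field $a=f(p,q)$ is a holomorphic function on a domain in $\mathcal M$, and $c$ is a holomorphic
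function of $p$, $q$ and finitely many of their $x$-derivatives.

Comparing the terms $ay$ and $za$ in (\ref{pq}), we see that the reduction $q(x,t)=p^\dagger(\kappa x,t)$ requires
\begin{equation}
f(q^\dagger,p^\dagger)=\kappa f(p,q)^\dagger .
\label{fred}\end{equation}

\begin{thm}\label{sharp}
Let $2\le m<n$.
\begin{enumerate}
\item[(i)] $J$ is localizable if and only if $\rank(J-\mu_0)\le m$ for some $\mu_0\in\bbc$.
\item[(ii)] A Hermitian matrix $J$ is localizable, with equations admitting the reduction $q(x,t)=p^\dagger(\kappa x,t)$,
if and only if the smallest eigenvalue of $\kappa J$ has multiplicity at least $n-m$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Sufficiency.} The system is unchanged by $J\to J-\mu_0$, $c\to c+2\mu_0$. So we may assume $J=BC$ with
$B\in M_{n,m}$ and $C\in M_{m,n}$. In (ii) we may take $C=\kappa B^\dagger$, which means $Z^\dagger=\kappa Z$. Conjugate
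(\ref{laxZ}) by
\[T=\begin{pmatrix}I_m&\lambda^{-1}C\\ 0&\lambda^{-1}I_n\end{pmatrix},\qquad\text{using}\qquad
(\lambda+Z)T^{-1}=\begin{pmatrix}\lambda I_m&0\\ B&\lambda^2-BC\end{pmatrix}.\]
The result is (\ref{laxJ}) with $\mu=\lambda^2$ and
\begin{equation}
a=pB+Cq,\qquad \beta=yB+Cz+[pB,Cq].
\label{sol}\end{equation}
Thus (\ref{pq}), (\ref{sol}) is equation (\ref{ghfZ}) in components, and it implies (\ref{a}).

We prove necessity in five steps. Call the tangent vectors $(y,0)$ and $(0,z)$ \emph{horizontal}. They span the kernel of
the form $p\,dq$. The differential of this form takes the values $yz$ on pairs of them, and these values span $M_{m,m}$.
So horizontal vector fields and their commutators span the tangent space. In particular:
\begin{equation}
\text{a closed 1-form which vanishes on horizontal vectors is zero.}
\label{hor}\end{equation}

\emph{Step 1: $f$ is affine.} Substitute (\ref{pq}) into (\ref{a}). The function $c$ cannot have order two or more,
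because the highest derivatives in $c_x$ would not cancel. Comparing second derivatives then gives
$c=df(y,z)+c_0(p,q)$.

Extend $f$ to a neighbourhood in $M_{m,n}\oplus M_{n,m}$. The terms with two $x$-derivatives give
\begin{equation}
d^2f\big[(y-\omega p,\,-z+q\omega),\,(y,z)\big]=0 .
\label{hess}\end{equation}
Let $\mathsf D$ be the vector field $(p,-q)$, which generates the scaling $(p,q)\to(sp,q/s)$. Take the part of (\ref{hess})
linear in $\omega$ and put $\omega=I_m$. It says that $(\mathsf D-1)f$ is constant in the directions $(y,0)$, and
$(\mathsf D+1)f$ in the directions $(0,z)$. The scaling preserves both families of directions. So
$f_0=(1-\mathsf D^2)f$ is constant by (\ref{hor}).

Put $f_1=\frac12\mathsf D(\mathsf D+1)f$ and $f_2=\frac12\mathsf D(\mathsf D-1)f$, so that $f=f_0+f_1+f_2$. Locally, $f_1$
depends only on $p$ and $f_2$ only on $q$, and each is homogeneous of degree one. Condition (\ref{hess}) is linear and scale
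invariant, so it holds for $f_1$. By polarization it gives $d^2f_1[\,\cdot\,,y]=0$ whenever $yq=0$. For fixed $p$ and
varying $q$, such matrices $y$ span $M_{m,n}$. Hence $f_1$ is linear, and in the same way so is $f_2$.

\emph{Step 2: quadratic relations.} Put $c_1=f_1(y)+f_2(z)$. The terms of (\ref{a}) with one $x$-derivative say that
\[\theta=f_1(c_1p-fy)+f_2(zf-qc_1)+[f,c_1]-[pJq,\omega]\]
equals $\rmi\partial_xc_0$. So $\theta$ is a closed polynomial 1-form on $\mathcal M$. Its components $\theta_j$ of scaling
weight $j$ are closed as well. The forms $\theta_{\pm2}$ vanish on $\mathsf D$, so they are zero by Cartan's formula for the
Lie derivative. By the spanning property used in Step 1, we obtain, for all matrices of the appropriate size,
\begin{equation}
\begin{split}
[f_1(p),f_1(p')]+f_1\big(f_1(p')p-f_1(p)p'\big)&=0,\\
[f_2(q),f_2(q')]+f_2\big(q'f_2(q)-qf_2(q')\big)&=0 .
\end{split}\label{quad}\end{equation}

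Define the bilinear map
\[G(p,q)=[f_1(p),f_2(q)]+f_1\big(f_2(q)p\big)+f_2\big(qf_1(p)\big)-pJq .\]
Direct substitution gives
\[\theta_0+\rmi\partial_x\big(G(p,q)+pJq\big)=G(p,q\omega)-G(\omega p,q).\]
This form is closed and vanishes on horizontal vectors, so it is zero.

Let $\mathcal N\subset M_{m,n}\otimes M_{n,m}$ be the common kernel of the maps $p\otimes q\mapsto pq$ and
$p\otimes q\mapsto qp$. It is the irreducible $\mathrm{GL}(m)\times\mathrm{GL}(n)$-module
$\mathfrak{sl}(m)\otimes\mathfrak{sl}(n)$. The tensors $p\otimes q\omega-\omega p\otimes q$ with $pq=I_m$ span a submodule
of $\mathcal N$, which is nonzero because $m\ge2$. Hence $G$ vanishes on $\mathcal N$.

\emph{Step 3: a representation by vector fields.} Identify a holomorphic function $\xi:\mathrm{GL}(m)\to M_{m,m}$ with the
vector field $\dot g=\xi(g)g$. Let $\mathfrak V$ be the Lie algebra of these functions, with minus the usual bracket of
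vector fields:
\[\{\xi,\eta\}=[\xi,\eta]+d\xi(\eta g)-d\eta(\xi g).\]
Put $\rho(a)=-gag^{-1}$, $X(p)=f_1(gp)$ and $Y(q)=f_2(qg^{-1})$. Then $\{\rho(a),\xi\}$ is the derivative of $\xi(ge^{sa})$
at $s=0$. In particular, the centralizer of $\rho(\mathfrak{gl}(m))$ consists of the constant functions and has dimension
$m^2$. Also $\{X(p),Y(q)\}+\rho(pJq)=G(gp,qg^{-1})$. By Step 2 we therefore have
\begin{equation}
\begin{gathered}
\{\rho(a),\rho(a')\}=\rho([a,a']),\qquad \{\rho(a),X(p)\}=X(ap),\\
\{\rho(a),Y(q)\}=-Y(qa),\qquad \{X(p),X(p')\}=\{Y(q),Y(q')\}=0,\\
p\otimes q\mapsto\{X(p),Y(q)\}+\rho(pJq)\quad\text{vanishes on }\mathcal N .
\end{gathered}\label{rel}\end{equation}
The same relations are satisfied by the polynomial matrices
\[\hat a=\begin{pmatrix}a&0\\0&0\end{pmatrix},\qquad \hat p=\begin{pmatrix}0&p(\mu-J)\\0&0\end{pmatrix},\qquad
\hat q=\begin{pmatrix}0&0\\q&0\end{pmatrix}.\]
Let $\mathcal L$ be the Lie algebra which these matrices generate. We claim that (\ref{rel}) is a presentation of
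$\mathcal L$.

Let $\mathfrak n$ be the algebra of traceless polynomials $W(\lambda)$ with $W(0)=0$ and $HW(-\lambda)H=W(\lambda)$. It is the
nilradical of the parabolic subalgebra of $A^{(1)}_{m+n-1}$ obtained by deleting the nodes $0$ and $m$, and it is generated
in degree one. By the theorem of Garland and Lepowsky \cite{gl}, $H_2(\mathfrak n)$ is a sum of irreducible modules over the
Levi factor. Their extreme weights are sums $\alpha+s_\alpha\alpha'$ of two roots of $\mathfrak n$, where $\alpha$ and
$\alpha'$ are distinct simple roots and $\alpha$ is deleted. Since $m,n\ge2$, the deleted nodes are not adjacent, so both
summands have degree one. Thus $\mathfrak n$ is defined by its relations of degree two. These form the space
$\Lambda^2M_{m,n}\oplus\Lambda^2M_{n,m}\oplus\mathcal N$.

Filter the abstract Lie algebra defined by (\ref{rel}), giving $\rho$ degree zero and $X$, $Y$ degree one. By the preceding
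paragraph, the positive part of its associated graded algebra is a quotient of $\mathfrak n$. Now put $\mu=\lambda^2$ in
$\mathcal L$ and conjugate by $\diag(I_m,\lambda I_n)$. The leading terms of $\hat p$ and $\hat q$ become the generators of
$\mathfrak n$. So taking leading terms inverts the quotient map, and no nonzero element of the abstract algebra maps to
zero in $\mathcal L$. This proves the claim. We obtain a homomorphism
\[\pi:\mathcal L\to\mathfrak V,\qquad \hat a\mapsto\rho(a),\quad \hat p\mapsto X(p),\quad \hat q\mapsto Y(q).\]

\emph{Step 4: the rank bound.} Let $e_1,e_2\in\bbc^m$ be the first two basis vectors and put $e_{12}=e_1e_2^T$. For a row
$\alpha$ and a column $\gamma$ of length $n$, take $p=e_1\alpha$ and $q=\gamma e_2^T$. Then $qp=0$ and
$[\hat p,\hat q]=\alpha(\mu-J)\gamma\;\hat e_{12}$. Since $\mathfrak{sl}(m)$ is simple, it follows that $\mathcal L$ contains
$\bbc[\mu]\otimes\mathfrak{sl}(m)$. For the same reason,
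\[\mathcal I=\{\varphi\in\bbc[\mu]:\ \pi(\varphi\,\hat e_{12})=0\}\]
is an ideal. It does not contain $1$, so its elements have a common zero $\mu_0$.

For $M\in M_{n,n}$ put
\[\Gamma(M)=\diag\big(s_MI_m,\ M(\mu-J)\big),\qquad s_M=-\frac{\mu-\mu_0}{m}\,\tr M .\]
For $M=qp$ this differs from $-[\hat p,\hat q]$ by an element of $\mathfrak{gl}(m)+\mu\,\mathfrak{sl}(m)$. So
$\Gamma(M)\in\mathcal L$ for all $M$. It commutes with $\mathfrak{gl}(m)$, so $\pi\Gamma(M)$ is a constant $m\times m$ matrix.
With $p=e_1\alpha$ and $q=\gamma e_2^T$ as above,
\[[\hat p,[\Gamma(M),\hat q]]=\alpha(\mu-J)\big(M(\mu-J)-s_M\big)\gamma\;\hat e_{12}.\]
Hence $\pi\Gamma(M)=0$ implies $(\mu_0-J)M(\mu_0-J)=0$. The linear map $M\mapsto(\mu_0-J)M(\mu_0-J)$ thus factors through a
space of dimension at most $m^2$. Its rank is $(\rank(J-\mu_0))^2$. This proves (i).

\emph{Step 5: the sign condition.} Let $J$ be Hermitian. By (\ref{fred}), $f_2(p^\dagger)=\kappa f_1(p)^\dagger$. Changing
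the signs of both $f_2$ and $J$ preserves (\ref{rel}), so we may assume $\kappa=1$. By Step 4, $\mu_0$ is an eigenvalue of
$J$ of multiplicity at least $n-m$. We show that it is the smallest one.

Suppose $J\gamma=j\gamma$ with $\gamma^\dagger\gamma=1$ and $j<\mu_0$. Let $\mathcal L'\subset\mathcal L$ be the real Lie
algebra generated by $\hat a$ with $a\in\mathfrak u(m)$, and by $\rmi(\hat p+\hat q)$ with $p=w\gamma^\dagger$,
$q=p^\dagger$, $w\in\bbc^m$. The vector fields in $\mathfrak l=\pi(\mathcal L')$ are tangent to $\mathrm U(m)$. They are
determined by their restrictions to $\mathrm U(m)$, and they include the generators of right translations.

The algebra $\mathfrak l$ is finite dimensional. Indeed, $\mathcal L$ is a sum of copies of four irreducible
$\mathfrak{gl}(m)$-modules, and an equivariant map from such a module to $\mathfrak V$ is determined by its values at
$g=I_m$.

Evaluation at $\mu_0$ maps $\mathcal L'$ onto the unitary algebra of the form $\diag(I_m,\mu_0-j)$ on
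$\bbc^m\oplus\bbc\gamma$. This form is positive definite, so the image is $\mathfrak u(m+1)$. The image of
$\ker\pi\cap\mathcal L'$ is an ideal of $\mathfrak u(m+1)$. If it contained $\mathfrak{su}(m+1)$, then $\ker\pi$ would have an
element with value $\hat e_{12}$ at $\mu_0$. Taking its weight component, we would find $\varphi\in\mathcal I$ with
$\varphi(\mu_0)=1$, which is impossible. So $\mathfrak l$ has the quotient $\mathfrak{su}(m+1)$. By Levi's theorem it also has
a subalgebra of this type.

A finite dimensional Lie algebra of vector fields on a compact manifold integrates to an effective action of a connected
Lie group \cite{palais}. In such a group, every compact subgroup is conjugate into a given maximal compact subgroup, and
the latter is connected \cite{iwasawa}. Hence there is a compact connected group $\mathrm G$ acting effectively on
$\mathrm U(m)$, which contains the right translations and whose Lie algebra contains a copy of $\mathfrak{su}(m+1)$.

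Average the closed form $\vartheta=\tr(g^{-1}dg)$ over $\mathrm G$. The result is right invariant and cohomologous to
$\vartheta$, so it equals $\vartheta$. Therefore $\vartheta$ is constant on each generator of $\mathrm G$ and vanishes on
commutators of generators. It follows that $\mathfrak{su}(m+1)$ is tangent to every coset of $\mathrm{SU}(m)$. It acts there
by Killing fields of a right invariant metric, induced by any $\mathrm G$-invariant metric on $\mathrm U(m)$.

By a theorem of Ochiai and Takahashi \cite{ot}, the connected isometry group of a one-sided invariant metric on a compact
connected simple Lie group consists of products of left and right translations. So on each coset $\mathfrak{su}(m+1)$ acts
through a homomorphism to $\mathfrak{su}(m)\oplus\mathfrak{su}(m)$, which must be zero. This contradicts effectiveness and
proves (ii).
\end{proof}

\begin{rem}
Take $J=-2K_n$, where $K_n$ has $n_+>0$ entries $1$ and $n_->0$ entries $-1$. A gauge field of the form $\diag(a,0)$
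suffices if and only if $\min(n_+,n_-)\le m$. It can be chosen compatible with the local reduction if and only if
$n_-\le m$, and with the nonlocal one if and only if $n_+\le m$. For $n_+,n_->m$, the lower block of $S_0$ in Theorem
\ref{main} therefore cannot be dropped.
\end{rem}

\section{Conclusion}

The integral terms in the rational bundle deformation of the GHF can be removed by a change of gauge. In the gauge
(\ref{gauge}) the deformation is a local polynomial system in every rank, for independent $S_\pm$ and for every involution
$K$. It belongs to a commuting local hierarchy and admits local and nonlocal Hermitian reductions. This extends the rank one
results of \cite{gmv,val} to all symmetric spaces of the type $\mathbf{A.III}$.

Equation (\ref{ghfZ}) is a second local deformation in every rank, with $2mn$ parameters and reductions of every signature.
By Theorem \ref{sharp}, for $2\le r=m<n$ it realizes every anisotropy matrix that can be localized in the $m\times m$ block.
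The local and nonlocal reductions select opposite ends of the spectrum of that matrix.

Theorem \ref{sharp} concerns gauge fields which occupy the $m\times m$ block and contain no derivatives. For $J$ with more
than two distinct eigenvalues, we have not determined what can be gained by using the centralizer of $J$ as well.

\end{document}
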